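\documentclass[10pt,twocolumn,twoside]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amsfonts,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption (A)}
\theoremstyle{definition}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\IND{\mathds{1}}
\newcommand\PR{\mathds{P}}
\newcommand\EXP{\mathds{E}}

\begin{document}

\title{A Short Proof of the Optimal Leakage Rate for Smart Metering with a Rechargeable Battery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A household with a rechargeable battery can make its meter readings differ
from its demand, and so limit what the readings disclose. For i.i.d.\ demand,
Li, Khisti, and Mahajan showed that the smallest leakage rate is a
single-letter mutual information, and that an explicit memoryless policy
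attains it from any initial battery state.

We give a short proof of this theorem in full. The leakage is placed between
two sums of unconditional single-letter terms, by applying the chain rule once
forward and once backward in time. The terms depend only on the marginal
distribution of the battery charge, so the eavesdropper's posterior never has
to be tracked. The proof needs no reduction of the policy class, no dynamic
program, and no convergence theorem for nonlinear filters.
\end{abstract}

\section{Introduction}

Frequent readings of a household's electricity use help to operate the grid,
but they also show which appliances are running and when. A battery placed
behind the meter weakens this link, because energy can be bought at one time
and used at another. The protection is only partial: an empty battery cannot
cover demand, and a full one cannot absorb a purchase. A natural question is
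how small the mutual information between demand and readings can be made with
a battery of a given size.

We first recall what is known. Masking the load with a battery was proposed
in~\cite{kalogridis}. Varodayan and Khisti~\cite{varodayan} computed the
leakage rate of particular randomized policies numerically. The optimization
over all causal policies was solved by Li, Khisti, and Mahajan~\cite{LKM}.
They gave a dynamic program for Markov demand and, for i.i.d.\ demand, an
explicit optimal policy and a single-letter formula~\cite[Theorem~3]{LKM}.
Later work treats renewable sources~\cite{giaconi}, two batteries in
series~\cite{liu}, and guarantees that hold for whole classes of demand
processes~\cite{arrieta}; see~\cite{survey} for a survey. We know of no proof
of the i.i.d.\ theorem that is simpler than the original one.

That proof works with the posterior distribution of the battery charge given
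the past readings. Achievability is first shown for one special initial
distribution, for which the posterior stays constant. For a general initial
distribution, the posterior is shown to converge, by verifying the
subrectangularity condition in Kaijser's theorem on partially observed Markov
chains~\cite{kaijser}. Two converses are given. Both start from a reduction of
the policy class. One then verifies a Bellman inequality, and the other
telescopes entropies conditioned on the past readings.

Our contribution is a proof of the i.i.d.\ theorem in which no posterior
appears. (The dynamic programs for Markov demand are neither used nor reproved
here.) Let $X_t$ be the demand, $Y_t$ the reading, $S_t\in\mathcal S$ the
charge, and $W_t=S_t-X_t$. The proof rests on the two inequalities
\begin{align*}
  \sum_{t=1}^T I(W_t;X_t)-\log|\mathcal S|
  &\le I(X^T,S_1;Y^T)\\
  &\le \sum_{t=1}^T I(W_t;Y_t).
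\end{align*}
The first holds for every policy, and the second for every policy that draws
$Y_t$ from $W_t$ alone. The optimal policy gives $(W_t,Y_t)$ the same
steady-state distribution as $(W_t,X_t)$, so the two sides meet. The larger
saving is in achievability, where the convergence of an ordinary finite Markov
chain replaces the convergence of the filter.

The variable $W_t$, the optimal policy, and its steady-state behavior are all
due to~\cite{LKM}. The two inequalities adapt the textbook single-letter
bounds for memoryless sources and memoryless channels~\cite{cover}. Disclosing
a state at a cost of $\log|\mathcal S|$ is a standard device for finite-state
channels~\cite{gallager}. The symmetry between demand and readings resembles
Burke's theorem for queues~\cite{burke}, and time reversal has been related to
optimal causal coding in~\cite{gorantla}. Our part is the observation that
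these tools suffice for this problem.

\subsection{Notation}

We write $X_a^b=(X_a,\dots,X_b)$, which is empty if $a>b$, and $X^b=X_1^b$.
The set of distributions on $\mathcal S$ is $\mathcal P_S$, and $\IND_s$ is
the point mass at $s$. Entropy, mutual information, and relative entropy are
denoted by $H$, $I$, and $D$, and are measured in bits.

\section{Problem Formulation and Main Result}

\subsection{Model and problem formulation}

The model is that of~\cite{LKM}. The demand $X_t$, the consumption $Y_t$
recorded by the meter, and the battery charge $S_t$ take values in
$\mathcal X=\{0,\dots,m_x\}$, $\mathcal Y=\{0,\dots,m_y\}$, and
$\mathcal S=\{0,\dots,m_s\}$, where $1\le m_x\le m_y$.\footnote{If $m_x=0$,
the demand is zero, and $Y_t=0$ leaks nothing.} The initial charge $S_1$ is
independent of the demand and has an arbitrary distribution $P_{S_1}$.

\begin{assumption}
  The variables $X_1,X_2,\dots$ are i.i.d.\ with distribution $P_X$, and
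  $P_X(x)>0$ for all $x\in\mathcal X$.
\end{assumption}

Positivity is not a new restriction. The demand chain in~\cite{LKM} is
irreducible, which for i.i.d.\ demand means exactly this, and the condition is
stated again in~\cite[Sec.~IV-C]{LKM}.

The battery is lossless, so $S_{t+1}=S_t-X_t+Y_t$. We write this as
\begin{equation}\label{eq:cons}
  W_t := S_t-X_t = S_{t+1}-Y_t .
\end{equation}
Here $W_t$ takes values in $\mathcal W=\{-m_x,\dots,m_s\}$. When $W_t=w$, the
feasible consumptions are
$\mathcal Y_\circ(w)=\{y\in\mathcal Y: w+y\in\mathcal S\}$.

A \emph{policy} $\mathbf q=(q_1,q_2,\dots)$ consists of conditional
distributions $q_t(\cdot\mid x^t,s^t,y^{t-1})$ supported on
$\mathcal Y_\circ(s_t-x_t)$. It induces the joint distribution
\begin{equation}\label{eq:joint}
  P_{S_1}(s_1)\prod_{t=1}^T P_X(x_t)\,q_t(y_t\mid x^t,s^t,y^{t-1})
\end{equation}
of $(S_1,X^T,Y^T)$, with $s_2,s_3,\dots$ given by~\eqref{eq:cons}. In
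particular, under any policy $X_t$ is independent of $(S^t,X^{t-1},Y^{t-1})$.
The \emph{leakage rates} of $\mathbf q$ are
\[
  L_T(\mathbf q)=\frac1T I(X^T,S_1;Y^T),\quad
  L_\infty(\mathbf q)=\limsup_{T\to\infty}L_T(\mathbf q).
\]

\begin{problem}\label{prob}
  Given the alphabets, $P_X$, and $P_{S_1}$, minimize $L_\infty(\mathbf q)$
  over all policies $\mathbf q$.
\end{problem}

\subsection{Main result for i.i.d.\ demand}

For $\theta\in\mathcal P_S$, let $S\sim\theta$ and $X\sim P_X$ be independent,
and set
\begin{equation}\label{eq:F}
  F(\theta)=I(S-X;X)=H(S-X)-H(S).
\end{equation}
The function $F$ is continuous on the compact set $\mathcal P_S$, so it has a
minimizer.

\begin{theorem}[{Li, Khisti, and Mahajan~\cite[Theorem~3]{LKM}}]\label{thm}
  Let $J^*=\min_{\theta\in\mathcal P_S}F(\theta)$, let $\theta^*$ be any
  minimizer, and let $\xi^*$ be the distribution of $S-X$ when
  $S\sim\theta^*$. Under (A), the following hold for every $P_{S_1}$.
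  \begin{enumerate}
    \item The minimum in Problem~\ref{prob} equals $J^*$.
    \item The formula
      \begin{equation}\label{eq:b}
        b^*(y\mid w)=
        \begin{cases}
          P_X(y)\dfrac{\theta^*(w+y)}{\xi^*(w)},
            & y\in\mathcal X\cap\mathcal Y_\circ(w),\\
          0, & \text{otherwise},
        \end{cases}
      \end{equation}
      defines a conditional distribution, and the memoryless policy
      $\mathbf q^*$ that draws $Y_t$ from $b^*(\cdot\mid S_t-X_t)$ attains
      the minimum.
  \end{enumerate}
\end{theorem}

The whole proof is in Section~\ref{sec:proof}.

\subsection{Example: binary model}

Let all three alphabets be $\{0,1\}$ and let $P_X$ be uniform. Then
$H(S-X)=1+\frac12H(S)$, so $F(\theta)=1-\frac12H(S)$. Hence $\theta^*$ is
uniform and $J^*=\frac12$. The consumption is forced when $W_t=\pm1$, and
$b^*$ tosses a fair coin when $W_t=0$. This is the policy whose leakage rate
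was found numerically in~\cite{varodayan}.

\subsection{Further features of the result}

The method also gives two complements. Neither is needed for
Theorem~\ref{thm}.

\begin{property}\label{prop:any}
  Let $\theta\in\mathcal P_S$ be strictly positive, and build a memoryless
  policy from $\theta$ as in~\eqref{eq:b}. Its leakage rate $L_T$ tends to
  $F(\theta)$ for every $P_{S_1}$.
\end{property}

This is the leakage statement that~\cite[Sec.~IV-C]{LKM} derives from
Kaijser's theorem. See Remark~\ref{rem:any} for the proof.

\begin{property}\label{prop:finite}
  For every $T$, every $P_{S_1}$, and every policy $\mathbf q$,
  \begin{align*}
    L_T(\mathbf q)&\ge J^*-\frac{\log|\mathcal S|-H(S_1)}{T},\\
    L_T(\mathbf q^*)&\le J^*+\frac1T
      \log\frac{\max_s\theta^*(s)}{\min_s\theta^*(s)}.
  \end{align*}
\end{property}

See the Appendix for the proof. In the binary model with uniform $S_1$, both
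corrections vanish, so $\mathbf q^*$ is optimal at every finite horizon.

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We check that $b^*$ is well defined, and then prove achievability and a
converse. Apart from basic properties of entropy, we use one standard fact:
if a finite Markov chain is irreducible and aperiodic and has stationary
distribution $\theta$, then its distribution at time $t$ tends to $\theta$
from any initial distribution~\cite[Theorem~4.9]{levin}.

\subsection{Positivity of the minimizer}

\begin{lemma}\label{lem:pos}
  We have $\theta^*>0$ on $\mathcal S$, and hence $\xi^*>0$ on $\mathcal W$.
\end{lemma}

\begin{proof}
  The function $-u\log u$ is differentiable for $u>0$. So for distributions
  $\mu,\nu$ on a finite set, as $\epsilon\downarrow0$,
  \[
    H\big((1-\epsilon)\mu+\epsilon\nu\big)
    =H(\mu)+\nu(\{\mu=0\})\,\epsilon\log\tfrac1\epsilon+O(\epsilon).
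  \]
  If $\theta^*$ has a zero, choose adjacent states $s,s'$ with
  $\theta^*(s)=0<\theta^*(s')$. Both $s-X$ and $s'-X$ equal $\min(s,s')$ with
  positive probability, so $c:=\PR(\xi^*(s-X)>0)$ is positive. Give $S$ the
  distribution $\theta_\epsilon=(1-\epsilon)\theta^*+\epsilon\IND_s$. In the
  expansion above, the coefficient of $\epsilon\log\frac1\epsilon$ is $1-c$
  for $H(S-X)$ and $1$ for $H(S)$. Therefore
  \[
    F(\theta_\epsilon)=J^*-c\,\epsilon\log\tfrac1\epsilon+O(\epsilon)<J^*
  \]
  for small $\epsilon$, a contradiction.
\end{proof}

\subsection{Achievability}\label{sec:ach}

Let $S\sim\theta^*$ and $X\sim P_X$ be independent, and let $W=S-X$. By Bayes'
rule,
\begin{equation}\label{eq:bayes}
  b^*(y\mid w)=\PR(X=y\mid W=w).
\end{equation}
Thus $b^*(\cdot\mid w)$ is a distribution on $\mathcal Y_\circ(w)$, and
$\mathbf q^*$ is a policy.

Under $\mathbf q^*$, the conditional distribution of $Y_t$ given
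$(X^T,S_1,Y^{t-1})$ is $b^*(\cdot\mid W_t)$, by~\eqref{eq:joint}. The chain
rule and $H(Y^T)\le\sum_t H(Y_t)$ give
\begin{align}
  I(X^T,S_1;Y^T)&=H(Y^T)-\sum_{t=1}^T H(Y_t\mid W_t)\notag\\
  &\le\sum_{t=1}^T I(W_t;Y_t).\label{eq:upper}
\end{align}

The charge $\{S_t\}$ is a time-homogeneous Markov chain. If
$S_t\sim\theta^*$, then~\eqref{eq:bayes} shows that $(W_t,Y_t)$ is distributed
as $(W,X)$, and so
\[
  S_{t+1}=W_t+Y_t\sim\theta^*,\qquad I(W_t;Y_t)=J^*.
\]
In particular, $\theta^*$ is stationary. By Lemma~\ref{lem:pos}, from any
state, each value of $(X_t,Y_t)$ in $\{0,1\}^2$ that keeps the charge in
$\mathcal S$ has positive probability. The chain can thus stay put or move to
any adjacent state, so it is irreducible and aperiodic.

Hence the distribution of $S_t$ tends to $\theta^*$ for every $P_{S_1}$. Since
$I(W_t;Y_t)$ is a fixed continuous function of that distribution, it tends to
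$J^*$. Dividing~\eqref{eq:upper} by $T$ gives $L_\infty(\mathbf q^*)\le J^*$.

\subsection{Converse}

Fix any policy $\mathbf q$. We run the battery backward from its final charge:
\begin{align*}
  &H(X^T,S_1\mid Y^T)\stackrel{\text{(a)}}=H(X^T,S_{T+1}\mid Y^T)\\
  &\quad\stackrel{\text{(b)}}=H(S_{T+1}\mid Y^T)
     +\sum_{t=1}^T H(X_t\mid X_{t+1}^T,S_{T+1},Y^T)\\
  &\quad\stackrel{\text{(c)}}\le\log|\mathcal S|+\sum_{t=1}^T H(X_t\mid W_t).
\end{align*}
Here (a) holds because $S_{T+1}-S_1=\sum_t(Y_t-X_t)$, and (b) is the chain
rule in reverse order. For (c), note that by~\eqref{eq:cons} the variables
$(X_{t+1}^T,S_{T+1},Y^T)$ determine $S_{t+1}$, and hence
$W_t=S_{t+1}-Y_t$. Subtracting from $H(X^T,S_1)=H(S_1)+\sum_t H(X_t)$ gives
\begin{equation}\label{eq:lower}
  I(X^T,S_1;Y^T)\ge\sum_{t=1}^T I(W_t;X_t)+H(S_1)-\log|\mathcal S|.
\end{equation}
Since $S_t$ and $X_t$ are independent, $I(W_t;X_t)=F(P_{S_t})\ge J^*$. Hence
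$\liminf_{T}L_T(\mathbf q)\ge J^*$. Together with Section~\ref{sec:ach}, this
proves both parts of Theorem~\ref{thm}.\qed

\begin{remark}\label{rem:any}
  Section~\ref{sec:ach} applies unchanged to any strictly positive $\theta$,
  with $F(\theta)$ in place of $J^*$. It shows that $P_{S_t}\to\theta$. The
  summands in~\eqref{eq:upper} and~\eqref{eq:lower} then both tend to
  $F(\theta)$, which proves Property~\ref{prop:any}.
\end{remark}

\begin{remark}
  In~\cite{LKM}, positivity of $\theta^*$ is inferred from strict convexity of
  $F$. Strict convexity alone does not exclude a minimizer on the boundary,
  which is why Lemma~\ref{lem:pos} argues directly. Some condition on the
  support of $P_X$ is needed. If $X$ is uniform on $\{0,2\}$ and
  $\mathcal S=\{0,1,2\}$, then $\theta^*=(\frac12,0,\frac12)$, and
  \eqref{eq:b} is undefined at $w=\pm1$.
\end{remark}

\section{Conclusions and Discussion}

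We have reproved the single-letter characterization of~\cite{LKM}, for all
causal policies and all initial distributions of the charge. The argument
comes from the two readings of $W_t$ in~\eqref{eq:cons}. As $S_t-X_t$, it is
all that the optimal policy uses to choose $Y_t$. As $S_{t+1}-Y_t$, it is
known to an observer who reconstructs the demand from the end. The optimal
policy draws $Y_t$ from the steady-state conditional distribution of $X_t$
given $W_t$, and this makes the two resulting bounds agree.

The converse uses independence of the demand twice: to split $H(X^T)$, and to
identify $I(W_t;X_t)$ with $F(P_{S_t})$. Both steps fail for Markov demand, so
the argument does not give a single-letter formula in that case.

\appendix[Proof of Property~\ref{prop:finite}]

The lower bound follows from~\eqref{eq:lower}. For the upper bound we compare
the output with a test distribution and telescope a potential. This is the
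duality method for finite-state channels; see~\cite{varshney} and the
references there.

Write $F(\theta)=\sum_s\theta(s)\log\theta(s)-\sum_w\xi(w)\log\xi(w)$, where
$\xi$ is the distribution of $S-X$. The partial derivative of this expression
with respect to $\theta(s)$, at $\theta^*$, is
\[
  g(s)=\log\theta^*(s)-\sum_{x\in\mathcal X}P_X(x)\log\xi^*(s-x).
\]
By Lemma~\ref{lem:pos}, $\theta^*$ is an interior minimizer on the simplex, so
$g$ is constant. Its mean under $\theta^*$ is $F(\theta^*)$, so $g\equiv J^*$.
Since $X_t$ is independent of $S_t$, it follows that
\[
  \EXP\big[\log\theta^*(S_t)-\log\xi^*(W_t)\big]=J^*
\]
whatever the distribution of $S_t$. Under $\mathbf q^*$, by~\eqref{eq:b},
\begin{align*}
  I(W_t;Y_t)
  &=\EXP\Big[\log\frac{b^*(Y_t\mid W_t)}{P_X(Y_t)}\Big]-D(P_{Y_t}\|P_X)\\
  &\le\EXP\big[\log\theta^*(S_{t+1})-\log\xi^*(W_t)\big]\\
  &=J^*+\EXP\big[\log\theta^*(S_{t+1})-\log\theta^*(S_t)\big].
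\end{align*}
Summing over $t$ and using~\eqref{eq:upper}, we obtain
\[
  T\,L_T(\mathbf q^*)\le TJ^*
  +\EXP\Big[\log\frac{\theta^*(S_{T+1})}{\theta^*(S_1)}\Big],
\]
which implies the claim. This also gives a second proof of achievability, one
that does not use the convergence theorem for Markov chains.\qed

\begin{thebibliography}{99}

\bibitem{kalogridis}
G.~Kalogridis, C.~Efthymiou, S.~Z. Denic, T.~A. Lewis, and R.~Cepeda,
``Privacy for smart meters: Towards undetectable appliance load signatures,''
in \emph{Proc. IEEE SmartGridComm}, 2010.

\bibitem{varodayan}
D.~Varodayan and A.~Khisti, ``Smart meter privacy using a rechargeable
battery: Minimizing the rate of information leakage,'' in \emph{Proc. IEEE
ICASSP}, 2011.

\bibitem{LKM}
S.~Li, A.~Khisti, and A.~Mahajan, ``Information-theoretic privacy for smart
metering systems with a rechargeable battery,'' \emph{IEEE Trans. Inf.
Theory}, vol.~64, no.~5, 2018. Numbering follows arXiv:1510.07170.

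\bibitem{giaconi}
G.~Giaconi, D.~G\"und\"uz, and H.~V. Poor, ``Smart meter privacy with
renewable energy and an energy storage device,'' arXiv:1703.08390, 2017.

\bibitem{liu}
Y.~H. Liu, S.-H. Lee, and A.~Khisti, ``Information-theoretic privacy in smart
metering systems using cascaded rechargeable batteries,'' \emph{IEEE Signal
Process. Lett.}, vol.~24, 2017.

\bibitem{arrieta}
M.~Arrieta, I.~Esnaola, and M.~Effros, ``Universal mutual information privacy
guarantees for smart meters,'' arXiv:1905.00111, 2019.

\bibitem{survey}
G.~Giaconi, D.~G\"und\"uz, and H.~V. Poor, ``Privacy-aware smart metering:
Progress and challenges,'' arXiv:1802.01166, 2018.

\bibitem{kaijser}
T.~Kaijser, ``A limit theorem for partially observed Markov chains,''
\emph{Ann. Probab.}, vol.~3, no.~4, pp.~677--696, 1975.

\bibitem{cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

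\bibitem{gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley,
1968.

\bibitem{burke}
P.~J. Burke, ``The output of a queuing system,'' \emph{Oper. Res.}, vol.~4,
no.~6, pp.~699--704, 1956.

\bibitem{gorantla}
S.~K. Gorantla and T.~P. Coleman, ``Information-theoretic viewpoints on
optimal causal coding-decoding problems,'' arXiv:1102.0250, 2011.

\bibitem{levin}
D.~A. Levin and Y.~Peres, \emph{Markov Chains and Mixing Times}, 2nd~ed.
American Mathematical Society, 2017.

\bibitem{varshney}
L.~R. Varshney, ``Inverse design of finite-state channels by dynamic measure
matching,'' arXiv:2611.02400, 2026.

\end{thebibliography}

\end{document}
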